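\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ff}{\mathbf f}
\newcommand{\bmu}{\boldsymbol\mu}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{ssmptn}[thrm]{Assumption}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Frozen coefficients, glancing and surface waves]{The principle of frozen coefficients for second order systems with glancing and surface waves}
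\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider initial-boundary value problems for second order hyperbolic systems whose boundary conditions admit generalized eigenvalues. It has been asserted that such a problem is well posed if the halfspace problems with frozen coefficients are. We show that this is false. There is a system of two wave equations in a ball whose tangent problems are uniformly well posed, but which has no estimate with any finite loss of derivatives. We then determine the correct condition. We assume constant multiplicities, and that a generalized eigenvalue involves at most one glancing root, which is of order two. An explicit inequality for the zeros of the Lopatinskii determinant is then necessary and sufficient for all variable coefficient problems with the given boundary symbols to be uniformly well posed, with no loss of derivatives in the interior. Equivalently, one may freeze the coefficients provided that one keeps the curvature. No symmetry of the system is assumed.
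\end{abstract}

\maketitle

\section*{Introduction}

The theory of Kreiss \cite{Kr} reduces the well-posedness of a hyperbolic initial-boundary value problem to an algebraic test. One freezes the coefficients at a boundary point, replaces the domain by the tangent halfspace, and checks that there are neither eigenvalues nor generalized eigenvalues. Many standard problems for second order systems fail this test, because their boundary conditions support glancing waves or surface waves.

Kreiss, Ortiz and Petersson \cite{KOP} proposed a theory for such problems. Their central notion, a \emph{Stable} problem, requires that the solution gain one derivative over the forcing in the interior. They show that this notion survives lower order perturbations. They also assert, without proof, the principle of frozen coefficients, by which it would pass from the tangent problems to variable coefficients and general domains.

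The question is an old one. For constant coefficients, the problems with no interior loss were studied and characterized by Agemi and Shirota \cite{AS} and Sakamoto \cite{Sa1}. For a single second order equation the principle is a theorem of Agemi \cite{Ag}; see also Miyatake \cite{Mi}. For systems and higher order equations we know only of sufficient conditions. The closest work is that of Ohkubo and Shirota \cite{OS}, who prove the principle for first order systems under additional hypotheses on the zeros of the Lopatinskii determinant and on the reflection coefficients. Other classes are treated in \cite{Sa2,ST,El}, parametrices near gliding rays are constructed in \cite{Ku}, and estimates with loss of derivatives are proved in \cite{Co}. Ikawa \cite{Ik} and Eskin \cite{Es} found that a convex boundary can make the oblique derivative problem ill posed. There, however, the frozen problem already loses a derivative.

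In this paper we decide the question. The results are: 1) The principle is false, even for two wave equations in a ball with real boundary conditions and simple generalized eigenvalues. 2) Under a constant multiplicity assumption, there is an explicit algebraic condition which is necessary and sufficient for uniform well-posedness with variable coefficients. 3) This condition follows from the stability of the frozen problems if the only boundary waves are surface waves, or if all components have the same speed. In these cases the principle is true. 4) The assumption on the multiplicities cannot be dropped.

The obstruction is a leaky wave close to glancing. It decays in time, so it does no harm in a halfspace. But it makes the reflection coefficient of almost tangential rays larger than one in modulus, and in a convex domain these rays return to the boundary at an arbitrarily high rate. Our condition says exactly how close to glancing a leaky wave may come. To reach this threshold we need a trace estimate at the scale found by Tataru \cite{Ta} for the Neumann problem. We obtain it from a Rellich identity with a frequency dependent weight. Related identities appear in \cite{CHT,CT}; here the weight is a function of the boundary operator itself. The estimate for surface waves is much simpler, and is close to \cite{OS,ST}.

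Section \ref{s1} contains the definitions and the statements. In Section \ref{s2} we discuss the two wave equations in the ball. Section \ref{s3} treats general systems, first the necessity of the condition and then its sufficiency. Section \ref{s4} gives an example with variable multiplicity. Some auxiliary lemmas are collected in the appendix.

\section{Initial-boundary value problems with variable coefficients}\label{s1}

\subsection{Well posed problems}
We work in the halfspace $x\ge0$, $y\in\mathbb R^{r-1}$, $r\ge2$, and write $D_1=\partial_x$, $(D_2,\dots,D_r)=\partial_y$. Let
\[
P_a(\partial_t,\partial_x,\partial_y)=\partial_t^2-\sum_{j=1}^rA_{0j}D_j\partial_t-\sum_{j,k=1}^rA_{jk}D_jD_k,\qquad
L_a(\partial_t,\partial_x,\partial_y)=\partial_x+C_0\partial_t+\sum_{j=2}^rC_jD_j .
\]
The coefficients are complex $n\times n$ matrices which depend smoothly on a parameter $a$ in an open set $\cA\subset\mathbb R^q$.

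\begin{ssmptn}\label{a1}
For $a\in\cA$ and $k\in\mathbb R^r\setminus\{0\}$ the roots $\tau$ of $\det P_a(\tau,k)=0$ are real and nonzero. The multiplicity of each root is locally constant in $(a,k)$ and equals $\dim\ker P_a(\tau,k)$.
\end{ssmptn}

We fix a compact set $\cA_0\subset\cA$ of boundary states and consider all problems
\begin{equation}\label{ibvp}
P_a(\partial_t,\partial_x,\Phi\partial_y)u+P_1u=F\quad(x>0),\qquad
L_a(\partial_t,\partial_x,\Phi\partial_y)u+lu=g\quad(x=0).
\end{equation}
Here $a=a(t,x,y)$ takes its values in a compact subset of $\cA$, and in $\cA_0$ when $x=0$. The real matrix $\Phi(t,x,y)$ has a bounded inverse, $P_1$ is a first order operator and $l$ is a matrix. All coefficients are smooth and bounded together with their derivatives. A problem in a curved domain takes this form in boundary normal coordinates, and then $\Phi_x$ describes the curvature.

The simplest curved problems are the \emph{model problems}
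\begin{equation}\label{model}
a\in\cA_0\ \text{constant},\qquad \Phi=(1+\vartheta\phi(x))I,\quad\vartheta\in\{0,1,-1\},\qquad P_1=0,\quad l=0 ,
\end{equation}
where $\phi\in C_0^\infty$ is fixed, $|\phi|\le\frac12$, and $\phi(x)=x$ near $0$. For $\vartheta=0$ these are the \emph{frozen problems}.

Let $s=\eta+i\xi$ and $\omega$ be dual to $t$ and $y$, and let $\Lambda$ be the Fourier multiplier $(|s|^2+|\omega|^2)^{1/2}$. For functions, $\|\cdot\|$ is the $L^2$ norm in $(t,x,y)$ and $|\cdot|$ is the $L^2$ norm in $(t,y)$, with $t\in\mathbb R$. We put
\[
\|F\|_\eta=\|e^{-\eta t}F\|,\qquad \|u\|_{1,\eta}=\|\Lambda e^{-\eta t}u\|+\|u_x\|_\eta,\qquad |g|_{1/2,\eta}=|\Lambda^{1/2}e^{-\eta t}g| .
\]

\begin{dfntn}\label{wp}
The problem \eqref{ibvp} is \emph{well posed} if there are constants $K,\eta_0$ with the following property. For $\eta\ge\eta_0$ and all data with finite norms there is a unique solution with $\|u\|_{1,\eta}<\infty$. It vanishes for $t<0$ if the data do, and
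\begin{equation}\label{E}
\eta\|u\|_{1,\eta}\le K\bigl(\|F\|_\eta+|g|_{1/2,\eta}\bigr).
\end{equation}
\end{dfntn}

We shall see in Section \ref{s36} that a well posed problem is \emph{Stable} in the sense of \cite{KOP}. For large $\eta$ the estimate \eqref{E} absorbs changes of $P_1$ and $l$. It therefore passes to smooth bounded domains by a partition of unity.

\subsection{Generalized eigenvalues}\label{s12}
Put $p=(a,\omega)$. After Laplace and Fourier transformation, the homogeneous frozen problem for $U=(u,u_x)$ reads
\[
U_x=M(p,s)U,\qquad B(p,s)U(0)=0,\qquad B=\Bigl(C_0s+i\sum_{j\ge2}C_j\omega_j,\ I\Bigr).
\]
For $\re s>0$ the matrix $M$ has no imaginary eigenvalues. Setting $\omega=0$ shows that the initial values of the decaying solutions form a space $\cE^-$ of dimension $n$. This space has a limit as $\re s\to0$; see Lemmas \ref{A1} and \ref{A2}. Suppose that $a_0\in\cA_0$, $(s_0,\omega_0)\ne0$, and that $B$ is not injective on $\cE^-$ at $(p_0,s_0)$. We call $(p_0,s_0)$ an \emph{eigenvalue} if $\re s_0>0$, and a \emph{generalized eigenvalue} if $\re s_0=0$.

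Near a generalized eigenvalue we bring $M$ to the block form of Lemma \ref{A1}. The eigenvalues of $M(p_0,s_0)$ with negative and positive real part give the elliptic components $W_E^-$ and $W_E^+$. An imaginary eigenvalue gives $m$ equal blocks of some order $\nu$. The blocks with $\nu=1$ give the hyperbolic components $W_H^-$ and $W_H^+$, which decay and grow, respectively, when $\re s>0$. We write $W^\pm=(W_E^\pm,W_H^\pm)$, and denote the corresponding columns of $B$ by $B^\pm$, $B_H^+$, and so on. We distinguish two cases.

\emph{The non-glancing case.} All imaginary eigenvalues have $\nu=1$. We put
\[
z=i(s-s_0),\qquad \sigma=1,\qquad \cL(p,z)=B^- .
\]

\emph{The glancing case.} One imaginary eigenvalue has $\nu=2$ and the others have $\nu=1$. The glancing components $V=(v,w)\in\mathbb C^m\times\mathbb C^m$ can be chosen so that
\begin{equation}\label{block}
V_x=(i\ell+J)V,\qquad J=\begin{pmatrix}0&I\\ \mu I&0\end{pmatrix}.
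\end{equation}
The scalars $\ell(p,s)$ and $\mu(p,s)$ are analytic in $s$ and real for $\re s=0$. At $(p_0,s_0)$ we have $\mu=0$ and $\partial_s\mu\ne0$. Thus $\mu$ can replace $s$ as a local coordinate, and $\sigma\im\mu\asymp\re s$ for a sign $\sigma=\pm1$. (We write $\asymp$ if the quotient lies between two positive constants.) Put $\mu=z^2$. The region $\re s>0$ corresponds to the quadrant $\re z>0$, $\sigma\im z>0$, and there the decaying solutions have $w=-zv$. We put
\[
\cL(p,z)=(B_v-zB_w,\ B^-).
\]

In both cases the Lopatinskii matrix $\cL$ is smooth in $p$ and analytic in $z$ in a full neighbourhood of $(p_0,0)$.

\begin{ssmptn}\label{a2}
At every generalized eigenvalue:
\begin{enumerate}
\item[(i)] one of the two cases above occurs;
\item[(ii)] for all $p$ near $p_0$, $\det\cL(p,z)$ has exactly one zero $z_0(p)$ near $0$, and its order $d$ equals $\dim\ker\cL(p,z_0(p))$.
\end{enumerate}
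\end{ssmptn}

Part (i) holds for the normal form used in \cite{KOP} and for isotropic elasticity. Part (ii) holds automatically if the zero at $p_0$ is simple. By the argument principle, $d$ is locally constant and $z_0$ is smooth.

Choose smooth bases of the right and the left null space of $\cL(p,z_0(p))$. Let $R^-(p)$ be the matrix of the $W_H^-$ components of the right null vectors. Let $R^+(p)$ be the product of the left null vectors with $B_H^+$, evaluated at $z_0(p)$. Using Hilbert--Schmidt norms, we define
\[
\rho(p)=|R^-(p)|^2+|R^+(p)|^2 .
\]
This number measures the coupling between the boundary wave and the waves which travel in the interior. If there are no hyperbolic components, then $\rho=0$.

\begin{dfntn}\label{bwc}
The \emph{boundary wave condition} holds if there are no eigenvalues, and if for each generalized eigenvalue there are $c,C>0$ such that, for all $p$ near $p_0$ with $a\in\cA_0$,
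\begin{alignat}{2}
\im z_0+c\rho&\le0&&\quad\text{in the non-glancing case},\label{W1}\\
\sigma\im z_0+c\rho&\le C(\re z_0)_-^2&&\quad\text{in the glancing case}.\label{W2}
\end{alignat}
Here $t_-=\max(-t,0)$.
\end{dfntn}

\subsection{The main results}

\begin{thrm}\label{main}
Under Assumptions \ref{a1} and \ref{a2} the following statements are equivalent.
\begin{enumerate}
\item[(a)] The boundary wave condition holds.
\item[(b)] Every problem \eqref{ibvp} is well posed. The constants $K,\eta_0$ depend only on the family $(P_a,L_a,\cA_0)$, a compact set containing the values of $a$, and bounds for $\Phi^{-1}$ and for the coefficients and finitely many of their derivatives.
\item[(c)] There is a function $K(\eta)$, tending to $0$ as $\eta\to\infty$, such that for large $\eta$ all model problems \eqref{model} satisfy $\|u\|_{1,\eta}\le K(\eta)\|F\|_\eta$ whenever $u$ is smooth, has compact support, and $g=0$.
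\end{enumerate}
\end{thrm}

In particular, (c) holds if the model problems are \emph{Stable} in the sense of \cite{KOP}, with constants independent of $a$.

\begin{crllr}\label{cor}
Let Assumptions \ref{a1} and \ref{a2} hold, and let the frozen problems satisfy the estimate in (c). Then (b) holds in each of the following cases.
\begin{enumerate}
\item[1)] No generalized eigenvalue is glancing.
\item[2)] $\re z_0\ge0$ near every glancing generalized eigenvalue, for instance $z_0\equiv0$.
\item[3)] $P_a=(\partial_t^2-\Delta)I$.
\end{enumerate}
\end{crllr}

In general the frozen problems are not enough. Let $\partial_{\mathsf n}$ be the outward normal derivative on the unit ball of $\mathbb R^3$, and let $\partial_\varphi=x_1\partial_{x_2}-x_2\partial_{x_1}$.

\begin{thrm}\label{ball}
Consider in the unit ball the system
\begin{equation}\label{two}
u_{1tt}=\Delta u_1,\qquad u_{2tt}=2\Delta u_2,
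\end{equation}
with the boundary conditions
\begin{equation}\label{twobc}
\partial_{\mathsf n}u_1+\partial_\varphi u_2=0,\qquad \partial_{\mathsf n}u_2+\partial_tu_2+\partial_\varphi u_1=0 .
\end{equation}
The tangent halfspace problems satisfy Assumptions \ref{a1} and \ref{a2}. They are well posed, with one constant $K$ for all boundary points and all $\eta>0$. Nevertheless, \eqref{two}, \eqref{twobc} has smooth nontrivial solutions $e^{s_lt}U_l$ with
\[
|s_l|\to\infty,\qquad \re s_l\ge c|s_l|^{1/3},\qquad c>0 .
\]
There is no estimate $\|u(t)\|_{L^2}\le C(\|u(0)\|_{H^k}+\|u_t(0)\|_{H^k})$ for any $k$ and any $t>0$.
\end{thrm}

\begin{rmrk}
Theorem \ref{main} characterizes the sets of boundary states for which all curvatures and all variations of the coefficients are admissible, as in Kreiss' theorem. For an individual problem it gives a sufficient condition; one takes for $\cA_0$ the closure of the set of its boundary states. As in \cite{Kr,KOP}, the estimates are integrated in time. We do not prove estimates at fixed time.
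\end{rmrk}

\section{Two wave equations in a ball}\label{s2}

In this section we prove Theorem \ref{ball}. The boundary conditions are those of the coupled system in \cite{KOP}, with one absorbing term added.

\subsection{The tangent problems}
At a boundary point with distance $\beta\in[0,1]$ from the axis, the tangent problem is \eqref{two} for $x>0$ with
\[
u_{1x}=\beta u_{2y_1},\qquad u_{2x}=u_{2t}+\beta u_{1y_1}\quad\text{at }x=0 .
\]
By homogeneity and reality we may take $|s|^2+|\omega|^2=1$ and $\xi\ge0$. Put $b=\beta\omega_1$, $\kappa_1=\sqrt{s^2+|\omega|^2}$ and $\kappa_2=\sqrt{s^2/2+|\omega|^2}$. The decaying solutions are $u_j=\alpha_je^{-\kappa_jx}$, and the Lopatinskii determinant is
\[
\mathsf d=\kappa_1(\kappa_2+s)+b^2 .
\]
For $\eta\ge0$ the numbers $\kappa_1,\kappa_2,s$ lie in the closed first quadrant, and $\kappa_2+s\ne0$. If $\mathsf d=0$ and $b\ne0$, then both $\kappa_1$ and $\kappa_2+s$ are imaginary. This implies $\eta=0$ and $\xi^2\ge2|\omega|^2$, so that $|\kappa_1(\kappa_2+s)|\ge\sqrt2|\omega|^2>b^2$, a contradiction.

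Thus $\mathsf d$ vanishes only where $b=\kappa_1=0$. These are glancing generalized eigenvalues, and the zero in $z=\kappa_1$ is simple. Away from them the estimate \eqref{E} for the transformed problem follows from Lemma \ref{A2}. Near them $\kappa_2+s$ is close to $(2^{-1/2}+i)|\omega|$. The argument of $\kappa_1(\kappa_2+s)$ therefore stays away from $\pi$, and
\begin{equation}\label{dlow}
|\mathsf d|\ge c(|\kappa_1|+b^2),\qquad \re\kappa_2\ge c,\qquad |\kappa_1|\re\kappa_1\ge\im\kappa_1\re\kappa_1=\xi\eta\ge c\eta .
\end{equation}

We may assume $g=0$, after subtracting $xe^{-x}g$. Let $w=(w_1,w_2)$ solve the transformed equations with forcing $F$ and Neumann conditions. The energy estimate and the explicit formula for $w(0)$ give
\[
\|w\|+\|w_x\|\le\frac C\eta\|F\|,\qquad |w_1(0)|\le\frac{C\|F\|}{|\kappa_1|\sqrt{\re\kappa_1}},\qquad |w_2(0)|\le C\|F\| .
\]
We have $u_j=w_j+\alpha_je^{-\kappa_jx}$, where
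\[
\mathsf d\,\alpha_1=-b^2w_1(0)-ib\kappa_2w_2(0),\qquad
\mathsf d\,\alpha_2=-ib\kappa_1w_1(0)-(s\kappa_1+b^2)w_2(0).
\]
By \eqref{dlow}, $|\alpha_j|\le C\|F\|/(|\kappa_1|\sqrt{\re\kappa_1})$. Hence $\|\alpha_je^{-\kappa_jx}\|\le C\|F\|/\eta$, and the tangent problems are uniformly well posed.

Observe that $z_0\approx-b^2/(\kappa_2+s)$, so that $\im z_0\asymp-\re z_0\asymp b^2$. This violates \eqref{W2}.

\subsection{Growing solutions}
Here and in Section \ref{s32} we use the function
\[
Q(\zeta)=-\Ai'(\zeta)/\Ai(\zeta),\qquad Q'=Q^2-\zeta .
\]
At the largest zero $\zeta_*<0$ of $\Ai'$ we have $Q=0$ and $Q'>0$. Thus $Q$ maps a neighbourhood of $\zeta_*$ conformally onto a neighbourhood of $0$, and $\im Q(\zeta)\asymp\im\zeta$ there.

Let $j_l$ be the spherical Bessel function, $Y_l^k$ a spherical harmonic, and $\varrho$ the radius. We look for solutions
\[
u_1=\alpha_1e^{i\tau t}j_l(\tau\varrho)Y_l^k,\qquad u_2=\alpha_2e^{i\tau t}j_l(\tau\varrho/\sqrt2)Y_l^k .
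\]
With $G_l(\tau)=\tau j_l'(\tau)/j_l(\tau)$, the conditions \eqref{twobc} have a nontrivial solution if
\begin{equation}\label{disp}
G_l(\tau)\bigl(G_l(\tau/\sqrt2)+i\tau\bigr)+k^2=0 .
\end{equation}
Put $\nu=l+\frac12$ and $\tau=\nu-(\nu/2)^{1/3}\zeta$. The uniform asymptotic expansion of Bessel functions \cite[Ch.~11]{Ol} gives, as $l\to\infty$ and uniformly for complex $\zeta$ near $\zeta_*$,
\[
\nu^{-2/3}G_l(\tau)\to2^{1/3}Q(\zeta),\qquad \nu^{-1}G_l(\tau/\sqrt2)\to2^{-1/2}.
\]
Let $k$ be the integer part of $\gamma\nu^{5/6}$, where $\gamma>0$ is small and fixed. After division by $\nu^{5/3}$, equation \eqref{disp} converges to
\[
2^{1/3}(2^{-1/2}+i)\,Q(\zeta)+\gamma^2=0 .
\]
This equation has a root near $\zeta_*$. At the root $\im Q>0$, and so $\im\zeta>0$. By Hurwitz' theorem, \eqref{disp} has roots $\zeta_l$ which converge to it. For $s_l=i\tau_l$ we obtain
\[
\re s_l=(\nu/2)^{1/3}\im\zeta_l\ge c|s_l|^{1/3}.
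\]
Each component of $U_l$ solves a Helmholtz equation with wave number $O(l)$, and its normal derivative is $O(l)$ times its boundary value. Elliptic regularity for the Neumann problem gives $\|U_l\|_{H^k}\le C_kl^k\|U_l\|_{L^2}$ for every order $k$. Since $e^{t\re s_l}$ grows faster than any power of $l$, Theorem \ref{ball} follows.

\section{General second order systems}\label{s3}

In this section we prove Theorem \ref{main}. Clearly (b) implies (c). Complex conjugation of a problem changes the sign $\sigma$ at a glancing point, so in local arguments we take $\sigma=1$.

\subsection{A normal form for the boundary conditions}
We work near a generalized eigenvalue, with vectors $U\in\mathbb C^{2n}$ and $g=BU$. In this subsection $O(\dots)$ denotes a linear function of the listed vectors with coefficients smooth in $(p,s)$.

Let $\cL_1(p,z)$ be a square matrix with the property in Assumption \ref{a2}(ii). Choose a smooth invertible matrix $T(p)$ whose first $d$ rows are left null vectors of $\cL_1(p,z_0)$. Then
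\begin{equation}\label{fact}
T\cL_1=\begin{pmatrix}(z_0-z)I_d&0\\0&I\end{pmatrix}G(p,z).
\end{equation}
The matrix $G$ is analytic in $z$, and it is invertible because $\det\cL_1$ vanishes to order exactly $d$. In particular, $\cL_1^{-1}$ has a simple pole.

\begin{lmm}\label{nf1}
In the non-glancing case there is a vector $v=O(W^-,W^+)\in\mathbb C^d$ such that
\begin{equation}\label{N1}
\begin{split}
(z-z_0)v&=R^+W_H^++O(W_E^+,g),\\
W_H^-&=R^-v+O(W^+,g),\qquad W_E^-=O(v,W^+,g).
\end{split}
\end{equation}
For any given $v$ and $W_H^+$ there is a $U$ with $W_E^+=0$ and $|g|\le C|(z-z_0)v-R^+W_H^+|$.
\end{lmm}

\begin{proof}
Apply \eqref{fact} to $\cL$ and write $GW^-=(\tilde v,\tilde v')$. Then
\[
Tg=\bigl((z_0-z)\tilde v+\Gamma W^+,\ \tilde v'+O(W^+)\bigr).
\]
Expansion at $z_0$ gives $\Gamma W^+=R^+W_H^++(z_0-z)\Gamma_1W_H^++O(W_E^+)$. Put $v=\tilde v+\Gamma_1W_H^+$. This proves the first identity and the last assertion. The first $d$ columns of $G(p,z_0)^{-1}$ are right null vectors. Hence $W^-=G^{-1}(\tilde v,\tilde v')$ gives $W_H^-=R^-\tilde v+O((z-z_0)\tilde v,\tilde v')$, and the other identities follow.
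\end{proof}

\begin{lmm}\label{nf2}
In the glancing case put $q=\mu-z_0^2$. After a change of the variable $V$ which preserves \eqref{block}, it splits into $V_1=(v,w)\in\mathbb C^d\times\mathbb C^d$ and $V_2=(v_2,w_2)$, and
\begin{equation}\label{N2}
\begin{split}
w+z_0v&=-R^+W_H^++q\,O(W_H^+)+O(W_E^+,g),\qquad v_2=O(W^+,g),\\
W_H^-&=R^-v+O(qv,w_2,W^+,g),\qquad W_E^-=O(v,w_2,W^+,g).
\end{split}
\end{equation}
With $g=0$ these relations are equivalent to $BU=0$.
\end{lmm}

\begin{proof}
The matrix $B^-$ is injective at $(p_0,s_0)$. Otherwise there would be a constant vector $W\ne0$ with $\cL(p_0,z)(0,W)=O(z^2)$, since $B^-$ is a function of $z^2$, and the pole of $\cL^{-1}$ would not be simple. After multiplying $B$ from the left by an invertible matrix which is analytic in $\mu$, we may therefore assume
\[
B^-=\begin{pmatrix}0\\I\end{pmatrix},\qquad \cL=\begin{pmatrix}\cL_1&0\\ \cL_2&I\end{pmatrix}.
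\]
Apply \eqref{fact} to the $m\times m$ matrix $\cL_1$, and write $G=G_0(\mu)+zG_1(\mu)$. Introduce the new variables
\[
(G_0v-G_1w,\ G_0w-\mu G_1v).
\]
This transformation is invertible and commutes with $J$. It maps $(v,-zv)$ to $(Gv,-zGv)$.

A linear form in $(v,w)$ with coefficients analytic in $\mu$ is determined by its values for $w=-zv$, as one sees by separating even and odd powers of $z$. Hence, in the new variables, the first $m$ boundary conditions multiplied by $T$ are $w+z_0v+\Gamma W^+$ and $v_2+O(W^+)$. Expanding $\Gamma$ at $\mu=z_0^2$ gives the first line of \eqref{N2}. The remaining boundary conditions express $W^-$ in terms of $V$, $W^+$ and $g$. We eliminate $w$ and $v_2$ by the first line, and expand the coefficient of $v$ at $\mu=z_0^2$. This gives the second line.
\end{proof}

\subsection{Necessity of the boundary wave condition}\label{s32}
We assume (c). Apply it to $e^{(st+i\omega y)/h}u(x)$ times a slowly varying cutoff in $(t,y)$. The small error in the boundary condition is removed by subtracting $xg$ times a cutoff in $x$. In the limit we obtain, for $|s|+|\omega|\asymp1$ and large $\eta=\re s/h$,
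\begin{equation}\label{ode2}
\|u\|+\|hu_x\|\le CK(\eta)h^{-1}\|P_a(s,h\partial_x,i\Phi\omega)u\|\quad\text{if }B\,(u,hu_x)(0)=0 .
\end{equation}
In this subsection the norms are those of $L^2(0,\infty)$. Taking $\vartheta=0$ and $h$ small, we see that there are no eigenvalues.

We need a first order version of \eqref{ode2}. Let $F=U_x-h^{-1}M(a,\Phi\omega,s)U$ and $g=BU(0)$. Then
\begin{equation}\label{ode1}
\|U\|\le K_1(\eta)\bigl(\|F\|+h^{-1/2}|g|\bigr),\qquad K_1(\eta)\to0\quad\text{as }\eta\to\infty .
\end{equation}
To see this, first subtract $(u_0,hu_{0x})$ with $u_0=(x/h)e^{-x/h}g$, which reduces us to $g=0$. Next subtract the solution of $hZ_x+Z=hF$, $Z(0)=0$, which satisfies $\|Z\|\le h\|F\|$. The new forcing $F'=h^{-1}(I+M)Z$ vanishes at $x=0$, and $\|F'\|+\|hF'_x\|\le C\|F\|$. Thus \eqref{ode2} applies to the first component of $U-Z$. Since $h\le C/\eta$, we obtain \eqref{ode1}.

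Now fix a generalized eigenvalue and a nearby $p$ with $a\in\cA_0$. All constants will be independent of $p$. On a short fixed interval $0\le x\le x_0$ we use the block variables, and we multiply all test functions by a fixed cutoff supported in $[0,x_0)$. The change of variables alters $F$ by at most $C\|U\|$.

Write $U=U_0+U_1$, where the forcing of $U_0$ has norm at most $C\|U_0\|$, with $C$ independent of $\eta$. There is an $\eta_1$ such that for $\eta\ge\eta_1$ this forcing can be absorbed in \eqref{ode1}. If $F_1$ is the forcing of $U_1$, then
\begin{equation}\label{test}
\|U_0\|\le C\bigl(\|U_1\|+\|F_1\|+h^{-1/2}|g|\bigr).
\end{equation}
From now on $\eta$ stays between $\eta_1$ and a fixed multiple of $\eta_1$, and the constants may depend on $\eta_1$. We always take $W_E^+=0$. For $W^-$ and $W_H^+$ we take the exact solutions of their block equations, cut off. We count $W^-$ in $U_0$, which is allowed because its modulus decreases, and $W_H^+$ in $U_1$. Then $\|W_H^\pm\|\asymp|W_H^\pm(0)|$ and $\|W_E^-\|^2\asymp h|W_E^-(0)|^2$.

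\smallskip
\emph{The non-glancing case.} Take $\vartheta=0$, a small $z$ with $\im z>0$, and $h=\im z/\eta_1$. Then \eqref{test} gives, for the boundary values,
\[
\im z\,|v|^2+|W_H^-|^2\le C\bigl(|g|^2/\im z+|W_H^+|^2\bigr).
\]
Since there are no eigenvalues, $\im z_0\le0$. In Lemma \ref{nf1} we first choose $W_H^+=0$ and $|v|=1$, and then $|W_H^+|=1$ and $g=0$. These two choices estimate $R^-$ and $R^+$, and we obtain $\rho\im z\le C|z-z_0|^2$. Put $z=\re z_0+i\tau$ and let $\tau$ decrease to $-\im z_0$. This proves \eqref{W1}.

\smallskip
\emph{The glancing case.} For suitable small $z$ we shall choose $\vartheta,s,h$ and construct a scalar function $\mathsf A(x)$ such that
\begin{equation}\label{quasi}
\mathsf A(0)=1,\qquad h\mathsf A_x(0)=-z,\qquad \|\mathsf A\|^2\asymp\im z,\qquad |\mu-z^2|\le C\im z,
\end{equation}
and such that $\exp(\frac ih\int_0^x\ell)\,(\mathsf A,h\mathsf A_x)$ is an admissible part of $U_0$. Here $\mu$ denotes the value at $x=0$. There are two constructions.

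1) Let $\re z>0$ and $\im z>0$. Take $\vartheta=0$, $\mu=z^2$, $h=\re s/\eta_1$ and $\mathsf A=e^{-zx/h}$. This gives an exact solution. Since $h\asymp\re z\im z$, \eqref{quasi} holds.

2) Let $z\ne0$ and $\im z\ge C_1|z|^2$, with $C_1$ chosen below. The set $\mu=0$ is given by $s=i\xi_g(a,\omega)$, where $\xi_g$ is homogeneous of degree one in $\omega$. By Assumption \ref{a1}, $\xi_g\ne0$. Hence $\omega\cdot\partial_\omega\mu$ is real and nonzero on this set. For one of the signs $\vartheta=\pm1$ we therefore have
\[
\mu(a,(1+\vartheta x)\omega,s)=\mu+\gamma x+O(x^2+x|\mu|),\qquad \gamma=\gamma(p)\asymp1 .
\]
Let $\eta_2$ be a large multiple of $\eta_1$, and put $\epsilon^2=\im z/\eta_2$. Then $|z/\epsilon|^2\le\eta_2/C_1$. For large $C_1$ there is thus a $\zeta$ near $\zeta_*$ with $Q(\zeta)=z/\epsilon$. We take
\[
\mu=\epsilon^2\zeta,\qquad h=\epsilon^3/\gamma,\qquad \mathsf A(x)=\Ai(\zeta+\epsilon x/h)/\Ai(\zeta).
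\]
Since $\im\mu\asymp\epsilon\im z=\eta_2\epsilon^3$, we have $\eta\asymp\eta_2$, as required. The function $\mathsf A$ solves $h^2\mathsf A_{xx}=(\mu+\gamma x)\mathsf A$ and decays faster than exponentially on the scale $x\asymp\epsilon^2$. Hence \eqref{quasi} holds, and the forcing is $O(\epsilon^4/h)\|\mathsf A\|=O(\epsilon)\|\mathsf A\|$. The factor containing $\ell$ has modulus $e^{O(\eta x)}$ and does not affect these estimates.

In both constructions we may replace $\mathsf A$ by $\bar{\mathsf A}$. Since $\im\mu=O(h\eta)$, the resulting function has forcing $O(\|\mathsf A\|)$, and we count it in $U_1$. Any boundary value can be written as $V=(\alpha,-z\alpha)+(\beta,-\bar z\beta)$ with $\alpha,\beta\in\mathbb C^m$. If $g=0$, then \eqref{test} gives
\begin{equation}\label{scat}
\im z\,|\alpha|^2+|W_H^-|^2\le C\bigl(\im z\,|\beta|^2+|W_H^+|^2\bigr).
\end{equation}

We first take $W^+=0$, $V_2=0$, $\alpha=(\bar z-z_0)e$ and $\beta=(z_0-z)e$, with a unit vector $e\in\mathbb C^d$. Then $w+z_0v=0$ and $v=(\bar z-z)e$, and we determine $W^-$ from \eqref{N2}. The first term of \eqref{scat} gives $|\bar z-z_0|\le C|z-z_0|$. Hence $\im z\le C|z-z_0|$, and by \eqref{quasi} also $|q|\le C|z-z_0|$. The second term then gives $|R^-|^2\im z\le C|z-z_0|^2$.

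Next we take $\beta=0$ and $|W_H^+|=1$, and solve \eqref{N2} for $\alpha$ and $W^-$. The first $d$ components of $\alpha$ are $(R^++O(q))W_H^+/(z-z_0)$. Thus \eqref{scat} gives the same bound for $R^+$. We have shown that
\begin{equation}\label{both}
\im z\le C|z-z_0|,\qquad \rho\im z\le C|z-z_0|^2
\end{equation}
for all small $z$ of type 1) or 2).

Suppose that $\re z_0\ge0$. Letting $z$ of type 1) tend to $z_0$ shows that $\im z_0>0$ is impossible. Now put $z=\re z_0+(1+i)\tau$ and let $\tau$ decrease to $-\im z_0$. This gives $\rho\le-C\im z_0$.

Suppose that $\re z_0<0$. By \eqref{both}, $z_0$ is not of type 2). Since $z_0$ is small, this implies $\im z_0\le2C_1(\re z_0)^2$. The point $z=\re z_0+i\tau$ with $\tau=|\im z_0|+2C_1(\re z_0)^2$ is of type 2), and $|z-z_0|\le2\tau$. Hence
\[
\rho\le C\tau\le C\bigl(-\im z_0+6C_1(\re z_0)^2\bigr).
\]
In both cases \eqref{W2} follows. We have proved that (c) implies (a).

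\begin{proof}[Proof of Corollary \ref{cor}]
The curved models were used only for those $p$ with $\re z_0(p)<0$ in the glancing case. This gives (a) in cases 1) and 2). In case 3), at a glancing point we have $\rho=0$, $\mu=s^2+|\omega|^2$, $\sigma=\operatorname{sign}\xi$ and $\cL=C_0s+i\sum C_j\omega_j-z$. Replacing $(s,\omega)$ by $(-s,-\omega)$ gives another generalized eigenvalue, at which both $\sigma$ and $z_0$ have the opposite sign. At one of the two points $\re z_0\ge0$. Therefore $\sigma\im z_0\le0$ at both, and (a) holds. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Localization in frequency}\label{s33}
From now on we assume (a). We include $\Phi$ and $\arctan x$ among the parameters $a$. This does not affect our hypotheses, and it ensures that the symbols localized near $\cA_0$ below vanish for $x\ge1$.

For $U=(\Lambda e^{-\eta t}u,\ e^{-\eta t}u_x)$ the problem \eqref{ibvp} becomes
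\begin{equation}\label{first}
U_x=\mathcal MU+F,\qquad \mathcal BU(0)=g ,
\end{equation}
with suitably renamed data. Here $\mathcal M$ and $\mathcal B$ are pseudo-differential operators in $(t,y)$ of order $1$ and $0$, with parameter $\eta$. Their principal symbols are $M$ and $B$, written in the new variables. We shall prove, for $U\in H^1$ and large $\eta$,
\begin{equation}\label{E1}
\eta\|U\|\le K\bigl(\|F\|+|\Lambda^{1/2}g|\bigr).
\end{equation}

Let $\sum_h\varphi(h\Lambda)^2=1$, where $h=2^{-j}$ and $\varphi$ is supported in $[\frac12,2]$. The operators $\sum_h\pm\varphi(h\Lambda)$ form a bounded set of operators of order $0$. Averaging over the signs gives
\[
\sum_h\|[\mathcal M,\varphi(h\Lambda)]U\|^2\le C\|U\|^2,\qquad
\sum_hh^{-1}|[\mathcal B,\varphi(h\Lambda)]U(0)|^2\le C|\Lambda^{-1/2}U(0)|^2 .
\]
Also
\begin{equation}\label{tr}
|\Lambda^{-1/2}U(0)|^2\le2\|U\|\,\|\Lambda^{-1}U_x\|\le C\bigl(\|U\|^2+\|\Lambda^{-1}F\|^2\bigr).
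\end{equation}
Hence the commutators and all lower order terms are absorbed in \eqref{E1}, and it is enough to consider one dyadic piece, which we again call $U$. Then $h\eta\le2$. In particular, $h$ is as small as we like if $\eta_0$ is large.

Let $\Op$ denote the semiclassical Weyl quantization in $(t,y)$, where $s=h\eta+i\xi$ in the symbols. We use the standard calculus \cite{Zw} for symbols with bounded derivatives. Products are computed modulo $O(h)$ in operator norm, and a nonnegative matrix symbol gives an operator $\ge-Ch$ (sharp G\aa rding inequality). We cut off $M$ and $B$ outside a large annulus and put
\[
\cD=\|U_x-h^{-1}\Op(M)U\|+h^{-1/2}|\Op(B)U(0)|+\|U\|,\qquad \cR=\|U\|\cD+h\cD^2 .
\]
It suffices to prove $\eta\|U\|^2\le C\cR$, because this implies $\eta\|U\|\le C\cD$. By a finite partition of unity, it suffices to prove
\begin{equation}\label{goal}
\eta\|\Op(\psi)U\|^2\le C\cR
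\end{equation}
for real $\psi(a,s,\omega)$ supported in a small neighbourhood of a given point $(p_0,s_0)$.

If $Y=\Pi(p,s)U$ is one of the vectors introduced above, we now use the same letter for the function $\Op(\psi\Pi)U$. We call a function on the boundary \emph{negligible} if its norm is at most $Ch^{1/2}\cD$. As in \eqref{tr}, $h^{1/2}|U(0)|\le C(\|U\|+h\cD)$. Therefore $hU(0)$ and $\Op(\psi B)U(0)$ are negligible, and
\begin{equation}\label{negl}
h|U(0)|^2+|e|^2+|e|\,|U(0)|\le C\cR\quad\text{for negligible }e .
\end{equation}
The calculus has two consequences. First, the identities \eqref{N1} and \eqref{N2} hold for the functions, up to negligible errors. Second, if $\Pi M=N\Pi$, then $Y_x=h^{-1}\Op(N)Y+\tilde F$ with $\|\tilde F\|\le C\cD$. In both statements the symbols may be changed freely outside the support of $\psi$. We use a cutoff $\psi_1$ for this purpose, with $0\le\psi_1\le1$ and $\psi_1=1$ on that support.

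\begin{lmm}\label{std}
(i) Let $Y=\Pi U$ and $\Pi M=N\Pi$, where $N$ and $B'$ satisfy the hypotheses of Lemma \ref{A2}. Then, with $B'Y$ standing for $\Op(\psi B'\Pi)U$,
\[
\eta\|Y\|^2+|Y(0)|^2\le C\bigl(|B'Y(0)|^2+\cR\bigr).
\]
(ii) $W_E^+(0)$ is negligible, $\|W_E^+\|\le Ch\cD$, and $\|W_E^-\|^2\le Ch\bigl(|W_E^-(0)|^2+h\cD^2\bigr)$.
\end{lmm}

\begin{proof}
For (i), differentiate $(\Op(\psi^2\Pi^*S\Pi)U,U)$ in $x$ and integrate. Apply the sharp G\aa rding inequality to $\psi^2\Pi^*(\re SN-ch\eta)\Pi$ in the interior and to $\psi^2\Pi^*(S+CB'^*B'-c)\Pi$ on the boundary. The errors are bounded by $C(\|U\|\cD+h|U(0)|^2)\le C\cR$.

For (ii), extend the elliptic blocks so that $\pm\re N_E^\pm\ge c$ everywhere. Differentiate $|W_E^\pm|^2$ in $x$ and integrate.
\end{proof}

Part (i) proves \eqref{goal} at all points other than generalized eigenvalues. If $a_0\in\cA_0$, we use the given boundary condition for $B'$. If $a_0\notin\cA_0$, we arrange that $\psi$ vanishes on the boundary and use $B'=I$.

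Near a generalized eigenvalue, Lemma \ref{std} with $B'=0$ gives
\begin{equation}\label{plus}
\eta\|W^+\|^2+|W_H^+(0)|^2\le C\cR .
\end{equation}
With $B'=I$ it shows that $\eta\|W^-\|^2\le C\cR$, provided that
\begin{equation}\label{minus}
|W_H^-(0)|^2+h\eta|W_E^-(0)|^2\le C\cR .
\end{equation}
It remains to prove \eqref{minus} and, in the glancing case, $\eta\|V\|^2\le C\cR$.

We extend $R^\pm$ as $\psi_1R^\pm$, and $z_0$ as $\psi_1\re z_0+i\psi_1^2\im z_0$. Then \eqref{W1} or \eqref{W2} holds everywhere on the boundary. Bold letters denote the operators of the extended symbols. By the sharp G\aa rding inequality,
\begin{equation}\label{rho}
|\mathbf R^-v|^2+|(\mathbf R^+)^*v|^2\le(\Op(\rho)v,v)+Ch|v|^2 .
\end{equation}

\subsection{Estimates for surface waves}
In the non-glancing case $\im z=h\eta$, and we extend $z$ so that this remains true. Take the imaginary part of the scalar product of the first equation \eqref{N1} with $v$ on the boundary. By \eqref{negl},
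\[
h\eta|v|^2-(\Op(\im z_0)v,v)\le|W_H^+|\,|(\mathbf R^+)^*v|+C\cR .
\]
By \eqref{W1}, \eqref{rho} and \eqref{plus}, this gives $h\eta|v|^2+|\mathbf R^-v|^2\le C\cR$. The other two equations \eqref{N1} now give \eqref{minus}.

\subsection{Estimates for glancing waves}
We first treat the components which satisfy Dirichlet conditions. Both $V_2$ and
\[
(\tilde v,\tilde w)=(z_0+J)V_1=(w+z_0v,\ \mu v+z_0w)
\]
belong to blocks of the form \eqref{block}. For such a block the limit of $\cE^-$ is the space where the second half of the vector vanishes. We can therefore apply Lemma \ref{std}(i), with $B'$ the projection on the first half. By \eqref{N2} and \eqref{plus}, $|v_2(0)|^2+|\tilde v(0)|^2\le C\cR$. Since $qv=\tilde w-z_0\tilde v$, we obtain
\begin{equation}\label{dir}
\eta\|V_2\|^2+|w_2(0)|^2+|\mathbf qv(0)|^2\le C\cR .
\end{equation}
The symbol $q$ is scalar, so $\mathbf q\mathbf q^*-\mathbf q^*\mathbf q=O(h)$. Hence also $|\mathbf q^*v(0)|^2\le C\cR$.

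Put $g_1=w+\mathbf z_0v$ on the boundary. Then \eqref{N2}, \eqref{negl}, \eqref{plus} and the last estimate give
\begin{equation}\label{g1}
|g_1|^2\le C\cR,\qquad |(g_1,v)|\le C\cR^{1/2}|(\mathbf R^+)^*v|+C\cR .
\end{equation}

We now turn to $V_1$. Let $\delta$ bound $|\mu|$, $|z_0|$ and $\re s$ on our neighbourhood. We may assume $h\eta\le\delta$, since otherwise $\psi=0$. In the rest of this subsection $c_0,C_0$ denote positive constants independent of $\delta$, while $C$ may depend on $\delta$.

Write $\mu=\mu_0+h\eta\mu_1$ and $\ell=\ell_0+h\eta\ell_1$, where $\mu_0,\ell_0$ are the real values at $\re s=0$. We extend these symbols so that $|\mu_0|\le\delta$, $\im\mu_1\ge2c_0$ and $|\mu_1|+|\ell_1|\le C_0$ everywhere.

We remove $\ell_0$ by conjugation with the unitary solution of $h\mathcal U_x=i\Op(\ell_0)\mathcal U$, $\mathcal U(0)=I$. This changes neither the norms nor the boundary values. By Egorov's theorem, for $0\le x\le1$,
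\[
\mathcal U^{-1}\Op(\mu_0)\,\mathcal U=\bmu+O(h),
\]
where $\bmu$ is the operator of a real scalar symbol with bounded derivatives, also in $x$. With $X=x/h$ and $'=d/dX$ we obtain
\begin{equation}\label{sys}
\begin{aligned}
v'&=w+r_1,& r_1&=ih\eta\boldsymbol\ell_1v+hF_1,\\
w'&=\bmu v+r_2,\qquad& r_2&=h\eta(\bmu_1v+i\boldsymbol\ell_1w)+hF_2 .
\end{aligned}
\end{equation}
For small $h$ we have $\|\bmu\|\le2\delta$, $\im\bmu_1\ge c_0$, $\|\bmu_1\|+\|\boldsymbol\ell_1\|\le C_0$ and $\|F_j\|\le C\cD$. Moreover, $V_1=0$ for $x\ge1$.

We have $(w,v)'=(\bmu v+r_2,v)+(w,w+r_1)$. Integration of the imaginary part gives
\begin{equation}\label{flux}
c_0\eta\|v\|^2-(\Op(\im z_0)v(0),v(0))\le|(g_1,v(0))|+C_0\eta\|v\|\,\|w\|+C\cR .
\end{equation}
Integration of the real part gives
\[
\|w\|^2\le h|w(0)|\,|v(0)|+C_0\delta\|V_1\|^2+Ch\cR .
\]
Here $|w(0)|\le2\delta|v(0)|+|g_1|$, and by \eqref{sys}
\begin{equation}\label{trv}
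h|v(0)|^2\le C_0\|V_1\|^2+Ch\cR .
\end{equation}
Using \eqref{g1}, we conclude that
\begin{equation}\label{wsmall}
\eta\|w\|^2\le C_0\delta\,\eta\|V_1\|^2+C\cR,\qquad \eta\|V_1\|\,\|w\|\le C_0\delta^{1/2}\eta\|V_1\|^2+C\cR .
\end{equation}

The boundary term in \eqref{flux} has the wrong sign where $\im z_0>0$. By \eqref{W2} this happens only where $\re z_0<0$, and the next lemma shows that there the trace of $v$ is better. Put $\ff=\Op(-\re z_0)$ on the boundary and $\epsilon=h^{1/3}$. Fix a smooth $\chi_0$ with $0\le\chi_0\le1$, $\chi_0=0$ on $(-\infty,-2]$ and $\chi_0=1$ on $[-1,\infty)$. For real $f$ define
\[
\lambda=(f^2+\epsilon^2)^{1/2},\qquad \chi=\chi_0(f/\epsilon),\qquad \varpi(f)=\chi\lambda\ge\max(f,0).
\]
Functions of the self-adjoint operator $\ff$ are defined by the spectral theorem.

\begin{lmm}\label{trace}
$|\varpi(\ff)v(0)|^2\le C_0\delta^{1/2}\eta\|V_1\|^2+C\cR$.
\end{lmm}

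\begin{proof}
Let $\Theta$ be smooth and nondecreasing, with $\Theta=0$ near $(-\infty,0]$ and $\Theta=1$ on $[1,\infty)$. Since $\Theta'\ge0$, we have $(\Theta'')^2\le C\Theta'$. Put $E=e^{-\lambda X}$ and
\[
\theta(X,f)=\chi^2(1-E)+(1-\chi^2)\Theta(\epsilon X),\qquad \alpha(X,f)=\tfrac12\theta''+20h\chi^2E/\lambda .
\]
We substitute $\ff$ for $f$ and consider
\[
\mathcal I(X)=(\theta w,w)-\re(\theta\bmu v,v)+\re(\theta'w,v)+(\alpha v,v).
\]
Differentiate and use \eqref{sys}. The terms $\re(\theta'\bmu v,v)$ cancel, and
\begin{equation}\label{Ip}
\mathcal I'=\mathcal Q+\re([\theta,\bmu]v,w)-\re(\theta\bmu'v,v)+\mathcal T,
\end{equation}
where
\[
\mathcal Q=2(\theta'w,w)+\re((\theta''+2\alpha)w,v)+(\alpha'v,v),
\]
and $\mathcal T$ collects the terms containing $r_1,r_2$. For small $h$ we have $0\le\theta\le1$ and $\|\bmu\|+\|\theta'\|+\|\alpha\|\le C_0\delta$. Therefore
\[
|\mathcal T|\le C_0(|r_1|+|r_2|)(|w|+\delta|v|).
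\]
Also $\bmu'=h\bmu_x=O(h)$.

The form $\mathcal Q$ contains only functions of $\ff$. In the spectral representation of $\ff$ we can therefore treat $f$, $v$ and $w$ as numbers. The part of $\mathcal Q$ with the factor $\chi^2$ is
\[
2\lambda E\,\bigl|w-\tfrac\lambda2v\bigr|^2+\frac{40h}\lambda E\,\re\bigl(\bar v\,(w-\tfrac\lambda2v)\bigr)
\ \ge\ \lambda E\,\bigl|w-\tfrac\lambda2v\bigr|^2-400h|v|^2 ,
\]
because $\lambda^3\ge h$. The part with the factor $1-\chi^2$ is
\[
2\epsilon\Theta'|w|^2+2\epsilon^2\Theta''\re(\bar vw)+\tfrac12\epsilon^3\Theta'''|v|^2\ge-Ch|v|^2 ,
\]
where the derivatives of $\Theta$ are evaluated at $\epsilon X$. Thus
\begin{equation}\label{Qlow}
\mathcal Q\ge|Z|^2-Ch|v|^2,\qquad Z=\chi(\lambda E)^{1/2}\bigl(w-\tfrac\lambda2v\bigr).
\end{equation}

Next we estimate the commutator. Uniformly in $X$ we have $|\partial_f^j\theta|\le C_j\lambda^{-j}$. Since $[\ff,\bmu]=O(h)$ and $[\ff,[\ff,\bmu]]=O(h^2)$, Lemma \ref{A3} gives
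\[
[\theta,\bmu]=(\partial_f\theta)[\ff,\bmu]+O(h^2\epsilon^{-2}).
\]
Now
\[
\partial_f\theta=2\chi\,\partial_f\chi\,\bigl(1-\Theta(\epsilon X)-E\bigr)+\chi^2XE\,\partial_f\lambda .
\]
On the support of $\partial_f\chi$ we have $\lambda\asymp\epsilon$, and hence $1-\Theta(\epsilon X)\le CE$. It follows that $|\partial_f\theta|\le C\chi\lambda^{-1}E^{1/2}$. Writing $w=(w-\frac\lambda2v)+\frac\lambda2v$ and using $\lambda^3\ge h$ again, we find
\[
|(\partial_f\theta)w|\le Ch^{-1/2}|Z|+C|v| .
\]
Consequently
\[
|([\theta,\bmu]v,w)|\le Ch|v|\,|(\partial_f\theta)w|+Ch|V_1|^2\le|Z|^2+Ch|V_1|^2 .
\]
We insert this and \eqref{Qlow} into \eqref{Ip} and integrate with respect to $dX=dx/h$. By \eqref{wsmall},
\begin{equation}\label{I0}
\mathcal I(0)\le C_0\eta\|V_1\|(\|w\|+\delta\|v\|)+C\cR\le C_0\delta^{1/2}\eta\|V_1\|^2+C\cR .
\end{equation}

At $X=0$ we have $\theta=0$, $\theta'=\chi^2\lambda$ and $w=\ff v-i\Op(\im z_0)v+g_1$. Hence
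\[
\mathcal I(0)=\Bigl(\chi^2\bigl(\lambda f-\tfrac12\lambda^2+20h/\lambda\bigr)v,v\Bigr)
+\re\bigl(-i\chi^2\lambda\Op(\im z_0)v,v\bigr)+\re(\chi^2\lambda g_1,v).
\]
For $f\ge2\epsilon$ we have $f\ge\frac34\lambda$. For $|f|\le2\epsilon$ we have $\frac34\lambda^3+|f|\lambda^2\le20h$. Therefore the first term is at least $\frac14|\varpi(\ff)v|^2$. In the second term only the commutator of $(\chi^2\lambda)(\ff)$ with the self-adjoint operator $\Op(\im z_0)$ contributes, and this is $O(h)$ by Lemma \ref{A3}. The third term is at least $-\frac18|\varpi(\ff)v|^2-2|g_1|^2$. The lemma now follows from \eqref{I0}, \eqref{negl} and \eqref{g1}.
\end{proof}

By \eqref{W2}, $\im z_0+c_0\rho\le C_0\varpi(-\re z_0)^2$. Lemma \ref{A4} and \eqref{rho} give, on the boundary,
\[
-(\Op(\im z_0)v,v)\ge c_0\bigl(|\mathbf R^-v|^2+|(\mathbf R^+)^*v|^2\bigr)-C_0|\varpi(\ff)v|^2-C\cR .
\]
We insert this into \eqref{flux} and use \eqref{g1}, \eqref{wsmall} and Lemma \ref{trace}. The result is
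\[
\eta\|V_1\|^2+|\mathbf R^-v(0)|^2\le C_0\delta^{1/2}\eta\|V_1\|^2+C\cR .
\]
We fix $\delta$ so small that the first term on the right can be absorbed. By \eqref{trv}, also $h\eta|v(0)|^2\le C\cR$. Together with \eqref{dir}, the second line of \eqref{N2} now gives \eqref{minus}.

We have proved \eqref{goal} at every point, and therefore \eqref{E1}. All constants depend only on the quantities listed in (b).

\subsection{Existence of solutions}\label{s36}
The proof of \eqref{E1} used only the block form of $M$, Assumption \ref{a2} and the boundary wave condition. We show that the transposed problem inherits these. After the reflection $(t,y)\to(-t,-y)$ it has the symbol $-M^T$, and its boundary values lie in the row space of $B$, which is the annihilator of $\ker B$.

The matrix $-M^T$ has the same kind of block form, with the same $\mu$, $z$ and $\sigma$. Its decaying subspace is the annihilator of $\cE^-$, and this remains true after analytic continuation in $z$. Both Lopatinskii determinants equal, up to nonvanishing factors, the determinant formed from bases of $\cE^-$ and $\ker B$. The null vectors of the transposed problem are the rows $eB$ with $e\cL=0$, and their decaying hyperbolic components are $eB_H^+$. Thus $z_0$ and $d$ are unchanged, while $R^+$ and $R^-$ change places. Hence \eqref{E1} holds for the transposed problem.

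To solve \eqref{first} we subtract $(0,e^{-x\Lambda}g)\in H^1$, which reduces us to $g=0$. The transposed estimate and the Hahn--Banach theorem give a weak solution $U\in L^2$. By \eqref{tr} it has a trace in $H^{-1/2}$, and it satisfies the boundary condition. Mollify $U$ in $(t,y)$. The commutators with $\mathcal M$ and $\mathcal B$ tend to zero in $L^2$ and $H^{1/2}$, respectively. Hence \eqref{E1} holds for every $L^2$ solution. This gives existence, uniqueness and \eqref{E}.

Let $u_1,u_2$ be the solutions for the same data and two values $\eta_1,\eta_2$ with $|\eta_1-\eta_2|\le1$. Then $(1+e^{(\eta_2-\eta_1)t})^{-1}(u_1-u_2)$ has finite $\|\cdot\|_{1,\eta_1}$ norm. It solves a homogeneous problem \eqref{ibvp} with other, uniformly bounded, lower order terms, and so it vanishes if $\eta_0$ is large. Thus the solution does not depend on $\eta$. Letting $\eta\to\infty$ in \eqref{E} shows that it vanishes for $t<0$ if the data do. This proves that (a) implies (b), and completes the proof of Theorem \ref{main}.

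Finally, let $F=0$ and apply \eqref{E1} and \eqref{tr} to $\Lambda^{-1/2}U$. The commutators are absorbed as before, and we obtain
\[
|e^{-\eta t}u(0)|\le C\eta^{-1}|e^{-\eta t}g| .
\]
This is the boundary estimate required in \cite{KOP}. Together with \eqref{E} it shows that the problem is \emph{Stable} in the sense of that paper.

\section{An example with variable multiplicity}\label{s4}

For the Cauchy problem, freezing the coefficients fails when multiplicities change \cite{St}. The same mechanism acts on surface waves.

\begin{prpstn}
Without Assumption \ref{a2}(ii), statement (c) of Theorem \ref{main} does not imply (b).
\end{prpstn}

\begin{proof}
Let $n=r=2$ and consider $u_{tt}=u_{xx}+u_{yy}$ with $u_x=i\mathsf Bu_y$ at $x=0$. The parameter is the real matrix $\mathsf B$, and $\cA_0$ consists of the matrices
\[
\mathsf B=\tfrac12I+\varepsilon e^{\theta\mathsf J}\mathsf B_1e^{-\theta\mathsf J},\qquad
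\mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\mathsf B_1=\begin{pmatrix}0&2\\1&0\end{pmatrix},\quad 0\le\varepsilon\le\tfrac14,\quad\theta\in\mathbb R .
\]
These are uniformly diagonalizable, with eigenvalues $b=\frac12\pm\sqrt2\varepsilon\in(0,1)$. Every model problem therefore splits into two scalar problems with $u_x=ibu_y$. Their generalized eigenvalues $s=\pm i\sqrt{1-b^2}\,\omega$, $\omega>0$, are simple and non-glancing, and $\im z_0=\rho=0$. By Theorem \ref{main} for the scalar problems, (c) holds.

Now fix $N>0$ and take $\theta=Nt$, $\varepsilon=\sqrt3N/\omega$. As $\omega\to\infty$, $\mathsf B(t)$ tends to $\frac12I$ with all its derivatives. The function
\[
u=e^{Nt\mathsf J}e^{st+i\omega y}e^{-\kappa x}u_0,\qquad \kappa=\bigl((s+N\mathsf J)^2+\omega^2\bigr)^{1/2},
\]
is a solution if $(\kappa-\frac\omega2-\sqrt3N\mathsf B_1)u_0=0$. For $s=i\sqrt3\,\omega/2+Ns'$ we have
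\[
\kappa=\tfrac\omega2+i\sqrt3N(s'+\mathsf J)+O(1/\omega).
\]
The condition for $u_0\ne0$ thus converges to $\det(s'+\mathsf J+i\mathsf B_1)=0$, that is, $s'^2=-3+i$. By Hurwitz' theorem there are solutions with $\re s\ge cN$, where $c>0$ is an absolute constant. Cutting them off slowly in $(t,y)$ contradicts \eqref{E} at $\eta=\re s$. Since $N$ is arbitrary, there is no common $\eta_0$.
\end{proof}

\setcounter{thrm}{0}
\renewcommand{\thethrm}{A.\arabic{thrm}}
\section*{Appendix}

The first lemma is the block structure of \cite{Kr}. For first order systems with constant multiplicities it is due to M\'etivier \cite{Me}. We include the short proof for our symbols.

\begin{lmm}\label{A1}
Let $(s_0,\omega_0)\ne0$ and $\re s_0\ge0$. Near $(p_0,s_0)$ the matrix $M$ is similar, by a transformation smooth in $p$ and analytic in $s$, to a direct sum of the following blocks.
\begin{enumerate}
\item[1)] Two matrices $N_E^\pm$ with $\pm\re N_E^\pm>0$.
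\item[2)] For each imaginary eigenvalue $ik_0$ of $M(p_0,s_0)$, $m$ copies of $i(k_0+\mathcal C)$. Here $\mathcal C$ is the companion matrix of a monic polynomial $\pi$ of degree $\nu$ in $k-k_0$, whose coefficients are real for $\re s=0$. At $(p_0,s_0)$ we have $\pi=(k-k_0)^\nu$ and $\partial_s\pi(k_0)\ne0$.
\end{enumerate}
\end{lmm}

\begin{proof}
Only 2) needs a proof. We have $(k_0,\omega_0)\ne0$. By Assumption \ref{a1}, $\det(ik-M)$ is locally a nonvanishing function times $(s/i-\tau(p,k))^m$, where $\tau$ is analytic in $k$ and real for real $k$. By the Weierstrass preparation theorem, $s/i-\tau$ is a nonvanishing function times a polynomial $\pi$ with the stated properties.

Let the $m$ columns of $e(p,k)$ be a basis of $\ker(ik-M(p,i\tau(p,k)))$ which is analytic in $k$. Then $(ik-M(p,s))e$ is divisible by $\pi$. Let $\sum_{j<\nu}e_j(p,s)(k-k_0)^j$ be the remainder of $e$ modulo $\pi$. Comparing coefficients shows that $M$ acts on $(e_0,\dots,e_{\nu-1})$ as $i(k_0+\mathcal C)$. At $(p_0,s_0)$ these columns form Jordan chains which start from independent eigenvectors, so they are independent. Their number $m\nu$ is the algebraic multiplicity of $ik_0$.
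\end{proof}

The next lemma is Kreiss' construction of symmetrizers. For the proof, see \cite{Kr,Ra}, or \cite[Ch.~7]{CP} and \cite{MZ}.

\begin{lmm}\label{A2}
Let $N(p,s)$ be similar, by a smooth transformation, to a direct sum of blocks as in Lemma \ref{A1}. Its decaying subspace extends continuously to $\re s=0$. Let $B'$ be a smooth matrix which at $(p_0,s_0)$ is injective on this subspace. Then there are a smooth Hermitian matrix $S$ and constants $c,C>0$ such that, near $(p_0,s_0)$ and for $\re s\ge0$,
\[
\re(SN)\ge c\re s,\qquad S+CB'^*B'\ge c .
\]
\end{lmm}

In the last two lemmas $\epsilon$, $\lambda$ and $\varpi$ are as in Lemma \ref{trace}.

\begin{lmm}\label{A3}
Let $\ff$ and $\mathbf m$ be bounded operators, with $\ff$ self-adjoint. Let $k\in\{0,1\}$, and suppose that $|\varphi^{(j)}(f)|\le C\lambda^{k-j}$ for $j=2,3$. Then
\[
\bigl\|[\varphi(\ff),\mathbf m]-\varphi'(\ff)[\ff,\mathbf m]\bigr\|\le C\epsilon^{k-2}\bigl\|[\ff,[\ff,\mathbf m]]\bigr\| .
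\]
\end{lmm}

\begin{proof}
For linear $\varphi$ the left side vanishes. For $\varphi=e^{i\tau f}$, Taylor expansion of $e^{-i\tau\ff}\mathbf me^{i\tau\ff}$ in $\tau$ bounds it by $\frac12\tau^2\|[\ff,[\ff,\mathbf m]]\|$. In general, $\varphi$ is a linear function plus a superposition of the functions $\tau^{-2}(1+i\tau f-e^{i\tau f})$, with the Fourier transform of $\varphi''$ as weight. The $L^1$ norm of this weight is at most $C(\|\varphi''\|_{L^2}\|\varphi'''\|_{L^2})^{1/2}\le C\epsilon^{k-2}$.
\end{proof}

\begin{lmm}\label{A4}
Let $f$ and $Y$ be real scalar symbols with bounded derivatives, $|f|\le\frac12$, and $Y\le C_0\varpi(f)^2$. Then, for small $h$,
\[
\Op(Y)\le C_0\varpi(\Op f)^2+Ch .
\]
\end{lmm}

\begin{proof}
Let $\varphi$ be $\varpi^2$ times a fixed cutoff which equals $1$ on $[-1,1]$. Then $|\varphi^{(j)}|\le C_j\epsilon^{-\max(j-2,0)}$. We write $S_\delta$ for the class of symbols whose derivatives of order $j$ are $O(h^{-j\delta})$. For $\delta<\frac12$ their operators are uniformly bounded.

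The symbol $Y_1=C_0\varphi(f)-Y$ is nonnegative, and its second derivatives belong to $S_{1/3}$. Its convolution with the Gaussian of variance $h/2$ is the Weyl symbol of the anti-Wick operator of $Y_1$, which is nonnegative. By Taylor's formula this convolution differs from $Y_1$ by $h$ times a symbol in $S_{1/3}$. Hence $\Op(Y_1)\ge-Ch$.

It remains to show that $\Op(\varphi(f))=\varphi(\Op f)+O(h)$. For $|\tau|\le h^{-2/5}$ we have $e^{i\tau f}\in S_{2/5}$. The Poisson bracket of $f$ and $e^{i\tau f}$ vanishes, and the term of order $j$ in their Weyl product is $O(h^j\langle\tau\rangle^j)$. Therefore
\[
\Op(f)\Op(e^{i\tau f})=\Op(fe^{i\tau f})+O(h^2\langle\tau\rangle^2).
\]
Duhamel's formula in $\tau$ gives $\|e^{i\tau\Op f}-\Op(e^{i\tau f})\|\le Ch^2\langle\tau\rangle^3$. For larger $\tau$ this norm is bounded by a fixed power of $\langle\tau\rangle$. Since $|\hat\varphi(\tau)|\le C_N\langle\tau\rangle^{-2}\langle\epsilon\tau\rangle^{-N}$ for every $N$, integration against $\hat\varphi$ gives an error $O(h^2\epsilon^{-2})=O(h^{4/3})$.
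\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} R.~Agemi. On a characterization of $L^2$-well posed mixed problems for hyperbolic equations of second order. \emph{Proc. Japan Acad.}, 51:247--251, 1975.

\bibitem{AS} R.~Agemi and T.~Shirota. On necessary and sufficient conditions for $L^2$-well-posedness of mixed problems for hyperbolic equations II. \emph{J. Fac. Sci. Hokkaido Univ. Ser. I}, 22:137--149, 1972.

\bibitem{CP} J.~Chazarain and A.~Piriou. \emph{Introduction to the theory of linear partial differential equations}. North-Holland, 1982.

\bibitem{CHT} H.~Christianson, A.~Hassell and J.~A. Toth. Exterior mass estimates and $L^2$ restriction bounds for Neumann data along hypersurfaces. arXiv:1303.4319.

\bibitem{CT} H.~Christianson and J.~A. Toth. Non-concentration and restriction bounds for Neumann eigenfunctions of piecewise $C^\infty$ bounded planar domains. arXiv:2012.15237.

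\bibitem{Co} J.-F. Coulombel. Weakly stable multidimensional shocks. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 21:401--443, 2004.

\bibitem{El} M.~Eller. On symmetric hyperbolic boundary problems with nonhomogeneous conservative boundary conditions. \emph{SIAM J. Math. Anal.}, 44:1925--1949, 2012.

\bibitem{Es} G.~Eskin. Initial-boundary value problem for second order hyperbolic equations with general boundary conditions I. \emph{J. Analyse Math.}, 40:43--89, 1981.

\bibitem{Ik} M.~Ikawa. On the mixed problems for the wave equation in an interior domain. \emph{Comm. Partial Differential Equations}, 3:249--295, 1978.

\bibitem{Kr} H.-O. Kreiss. Initial boundary value problems for hyperbolic systems. \emph{Comm. Pure Appl. Math.}, 23:277--298, 1970.

\bibitem{KOP} H.-O. Kreiss, O.~E. Ortiz and N.~A. Petersson. Initial-boundary value problems for second order systems of partial differential equations. \emph{ESAIM Math. Model. Numer. Anal.}, 46:559--593, 2012. arXiv:1012.1065.

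\bibitem{Ku} K.~Kubota. Parametrices and propagation of singularities near gliding points for mixed problems for symmetric hyperbolic systems I. \emph{Proc. Japan Acad. Ser. A}, 60(8), 1984.

\bibitem{Me} G.~M\'etivier. The block structure condition for symmetric hyperbolic systems. \emph{Bull. London Math. Soc.}, 32:689--702, 2000.

\bibitem{MZ} G.~M\'etivier and K.~Zumbrun. Hyperbolic boundary value problems for symmetric systems with variable multiplicities. \emph{J. Differential Equations}, 211:61--134, 2005.

\bibitem{Mi} S.~Miyatake. A sharp form of the existence theorem for hyperbolic mixed problems of second order. \emph{J. Math. Kyoto Univ.}, 17:199--223, 1977.

\bibitem{OS} T.~Ohkubo and T.~Shirota. On structures of certain $L^2$-well-posed mixed problems for hyperbolic systems of first order. \emph{Hokkaido Math. J.}, 4:82--158, 1975.

\bibitem{Ol} F.~W.~J. Olver. \emph{Asymptotics and special functions}. Academic Press, 1974.

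\bibitem{Ra} J.~V. Ralston. Note on a paper of Kreiss. \emph{Comm. Pure Appl. Math.}, 24:759--762, 1971.

\bibitem{ST} M.~Sabl\'e-Tougeron. Existence pour un probl\`eme de l'\'elastodynamique Neumann non lin\'eaire en dimension 2. \emph{Arch. Rational Mech. Anal.}, 101:261--292, 1988.

\bibitem{Sa1} R.~Sakamoto. $L^2$-well-posedness for hyperbolic mixed problems. \emph{Publ. Res. Inst. Math. Sci.}, 8:265--293, 1972/73.

\bibitem{Sa2} R.~Sakamoto. On a class of hyperbolic mixed problems. \emph{J. Math. Kyoto Univ.}, 16:429--474, 1976.

\bibitem{St} G.~Strang. On strong hyperbolicity. \emph{J. Math. Kyoto Univ.}, 6:397--417, 1967.

\bibitem{Ta} D.~Tataru. On the regularity of boundary traces for the wave equation. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 26:185--206, 1998.

\bibitem{Zw} M.~Zworski. \emph{Semiclassical analysis}. American Mathematical Society, 2012.

\end{thebibliography}
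\end{document}
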